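\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Qpb}{\overline{\mathbb{Q}}_p}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Span}{Span}
\setlist[enumerate]{label=\textup{(\alph*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
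\newtheorem{remark}[theorem]{Remark}

\title{The Obstructions to Restriction of Scalars Chabauty}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Restriction of Scalars Chabauty (RoS Chabauty) places the integral points of a curve over a number field inside a $p$-adic analytic set. We determine the obstructions to the method for punctured projective lines. We give a formula, independent of $p$, for the local dimension of this set. We deduce that the rank condition of Wetherell and Siksek gives finiteness at every prime outside $S$ when the punctures are generic, and that subgroup obstructions are the only obstructions over fields of degree at most $3$ and for multiplicity-free Jacobians. These results use the algebraic independence of $p$-adic logarithms, a proof of which was recently announced.

We also answer a question of Triantafillou, unconditionally, with an explicit curve over a cubic field which has no BCP obstruction but whose Chabauty set is infinite at every prime outside $S$. Finally, we construct a curve with no subgroup obstruction at all for which the method still fails. The cause is the gap between the commutative and noncommutative ranks of a space of matrices.
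\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Let $K$ be a number field of degree $d$, let $S$ be the set of places above a finite set $S_0$ of rational primes, and let $R=\mathcal O_{K,S}$. Let $X$ be the complement in $\PP^1_R$ of the closure of a reduced divisor of degree $g+1\ge 3$ on $\PP^1_K$. The problem of finding $X(R)$ includes the $S$-unit equation and the Thue--Mahler equation.

The generalized Jacobian $J$ of $X$ is a torus of dimension $g$, and the Abel--Jacobi map embeds the $d$-dimensional variety $W=\Res_{K/\Q}X$ in the torus $A=\Res_{K/\Q}J$. For a prime $p\notin S_0$, RoS Chabauty places $X(R)$ inside
\[
\cL_p=\{x\in W(\Z_p):\log x\in\Span_{\Q_p}\log J(R)\}.
\]
This is the set denoted $X(\mathcal O_K\otimes\Z_p)_{S,1}$ in \cite{Tri}. It is cut out by at least $d$ equations when
\begin{equation}\label{eq:ros}
\rank J(R)\le d(g-1).
\end{equation}
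The basic question about the method is when these equations have only isolated solutions.

\subsection{Development of RoS Chabauty}

The method is due to Wetherell and Siksek \cite{Sik13}, who worked with proper curves. They observed that \eqref{eq:ros} need not suffice if $X$ descends to a subfield, and Siksek asked whether this is the only exception. Dogra \cite{Dog} found a further exception, built from a Prym variety. He also showed, as did Hast \cite{Has}, how Ax--Schanuel theorems constrain the set $\cL_p$.

Triantafillou \cite{Tri} extended the method to affine curves and introduced two kinds of obstruction. A \emph{subgroup obstruction} is a subtorus of $A$, defined over $\Q$, which has large rank and has a coset meeting $W$ in large dimension. A \emph{BCP obstruction} is a subgroup obstruction assembled from base changes and Prym varieties. BCP obstructions accounted for every known failure, and \cite[Question~1.1]{Tri} asks whether the method can fail without one. The aim of that question was a finite criterion for success in terms of $X$ alone. The same paper argues that, without a subgroup obstruction, failure at a prime should only be a coincidence.

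\subsubsection{\textbf{Contributions of this article}}

To each subtorus $B\subset A_{\Qb}$, whether or not it is defined over $\Q$, we attach two integers. The first, $f(B)$, is the largest dimension in which a coset of $B$ meets $W$. The second, $\delta(B)$, is the generic rank of an explicit matrix of linear forms (Definition~\ref{def:delta}). Neither involves $p$. We call $B$ a \emph{rank obstruction} if $f(B)>\delta(B)$.

The set $\cL_p$ is the zero fiber of the \emph{Chabauty map}, which sends $x$ to $\log x$ modulo the span of $\log J(R)$. Write $e_p(x)$ for the dimension at $x$ of the fiber through $x$, taken over $\Qpb$. Several of our results use the following statement, whose status is discussed in Section~\ref{sec:context}.
\begin{quote}
\textbf{(AI)} The $p$-adic logarithms of multiplicatively independent algebraic $p$-adic units are algebraically independent over $\Q$.
\end{quote}

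\begin{theorem}\label{thm:formula}
Assume \textup{(AI)}. For every $p\notin S_0$ and every $x\in W(\Qpb)$,
\[
e_p(x)=\max_{B}\bigl(\dim_x(W\cap xB)-\delta(B)\bigr),
\]
where $B$ runs over the subtori of $A_{\Qb}$. Consequently:
\begin{enumerate}
\item If there is no rank obstruction, then $\cL_p$ is finite for every $p\notin S_0$.
\item If there is a rank obstruction, then for all but finitely many $p$ the Chabauty map has a positive-dimensional fiber on $W(\overline{\Z}_p)$.
\item For $x\in X(R)$, the condition $e_p(x)=0$ does not depend on $p$, and an algorithm decides it.
\end{enumerate}
\end{theorem}

In many cases it is enough to test the subtori defined over $\Q$. Let $V$ be the Galois representation on the rational cocharacters of $A$.

\begin{theorem}\label{thm:rational}
Assume \textup{(AI)}. Each of the following conditions implies that there is no rank obstruction, and hence that $\cL_p$ is finite for every $p\notin S_0$.
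\begin{enumerate}
\item There is no subgroup obstruction, and $d\le3$.
\item There is no subgroup obstruction, and $V\otimes\Qb$ is multiplicity-free.
\item Every subtorus $C$ defined over $\Q$ with $f(C)>0$ satisfies $\delta(C)>\binom{f(C)}{2}$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:generic}
Assume \textup{(AI)}. Suppose that, over the normal closure of $K$, the punctures of the $d$ conjugates of $X$ have Galois group $(S_{g+1})^d$. If \eqref{eq:ros} holds, then $\cL_p$ is finite for every $p\notin S_0$.
\end{corollary}

Our next result answers \cite[Question~1.1]{Tri} in the affirmative.

\begin{theorem}\label{thm:cubic}
Let $K=\Q(\theta)$ and $F=\Q(\beta)$, where $\theta^3+\theta=3$ and $\beta^3+\beta=-1$. Let $S_0\ni2$ be a finite set of primes inert in both fields, and let
\[
X=\mathbb A^1_R\smallsetminus\{t:(t^3+t)^2=1\}.
\]
Then $X$ has no BCP obstruction at any $p\notin S_0$. Moreover:
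\begin{enumerate}
\item If $\#S_0\ge6$, then $\cL_p$ is infinite for every $p\notin S_0$.
\item If $S_0=\{2\}$, then $\rank J(R)=14<15=d(g-1)$, and under \textup{(AI)} the set $\cL_p$ is infinite for every odd $p$.
\end{enumerate}
\end{theorem}

Finally, subgroup obstructions do not explain every failure either. So the hypothesis on $d$ or $V$ in Theorem~\ref{thm:rational} cannot simply be deleted.

\begin{theorem}\label{thm:hexagon}
There are $K$, $S_0$, $X$ and a point $x\in X(R)$ such that $X$ has no subgroup obstruction at any $p\notin S_0$, and such that, under \textup{(AI)}:
\begin{enumerate}
\item $e_p(x)>0$ for every $p\notin S_0$;
\item $\cL_p$ is infinite for every large $p$ that splits completely in a certain number field.
\end{enumerate}
\end{theorem}

The mechanism is a $6\times6$ matrix of linear forms whose determinant vanishes identically, although the matrix becomes invertible when its variables are replaced by noncommuting matrices. Subtori defined over $\Q$ detect only the second fact. The Chabauty equations are governed by the first, because $p$-adic logarithms commute.

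\subsection{Additional context}\label{sec:context}

Statement (AI) is a special case of the $p$-adic Schanuel conjecture, a proof of which was announced by OpenAI in December 2026 \cite{OAI}. We know of that preprint through \cite{VP} and have not checked its proof, so we display (AI) wherever it is used. Theorem~\ref{thm:cubic}(a), and the absence of obstructions in Theorems~\ref{thm:cubic} and~\ref{thm:hexagon}, do not use it.

Several ideas come from earlier work. Lemma~\ref{lem:ax} is the toric form of Dogra's argument in \cite[Corollary~2.1]{Dog}. The deduction of generic $p$-adic ranks from (AI) appears in work of Jaulent \cite{Jau} and Nelson \cite{Nel}. Lemma~\ref{lem:atkinson} goes back to Flanders \cite{Fla} and Atkinson \cite{Atk}, and the two notions of rank are compared in \cite{FR}. The family of points in Theorem~\ref{thm:cubic} is analogous to the pulled-back divisors in Siksek's symmetric power Chabauty \cite{Sik09}.

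Our results have two limitations. We treat only genus $0$, the setting in which \cite{Tri} defines its obstructions. Also, the converse statements in Theorem~\ref{thm:formula} concern fibers over $\Qpb$. We do not decide in general whether a positive-dimensional fiber has infinitely many $\Z_p$-points.

\subsection{Notation and Conventions}

\begin{itemize}
\item $R_0$ is the ring of $S_0$-integers of $\Q$, and $p\notin S_0$. We fix an embedding $\Qb\subset\Qpb$.
\item We assume $X(R)\neq\emptyset$, and use a point of $X(R)$ to identify $W$ with a closed subvariety of $A$. It generates $A$. Integral models are those of \cite[Section~2.1]{Tri}, and dimensions refer to generic fibers.
\item $V=X_*(A)\otimes\Q$, so that $\operatorname{Lie}A_{\Qpb}=V\otimes\Qpb$. Subtori $B\subset A_{\Qb}$ correspond to subspaces $V_B\subset V$, and \emph{$\Q$-subtori} to Galois-stable subspaces. We often omit extensions of scalars.
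\item $G_\Q$ is the absolute Galois group, and $G_v$ is a decomposition group at $v$.
\item A $\Qpb$-point of an irreducible $\Qb$-variety is \emph{generic} if it lies on no proper closed $\Qb$-subvariety.
\end{itemize}

\section{Background on RoS Chabauty}

\subsection{The $p$-adic span of the integral points}

For an irreducible Artin representation $\psi$ of $G_\Q$ over $\Qb$, set
\begin{equation}\label{eq:r}
r(\psi)=\sum_{v\in S_0\cup\{\infty\}}\dim\psi^{G_v}-\dim\psi^{G_\Q},
\qquad
\delta(\psi)=\max\bigl(0,\dim\psi-r(\psi)\bigr).
\end{equation}
Write $V\otimes\Qb=\bigoplus_\psi\psi\otimes M_\psi$, summing over the $\psi$ that occur. A tuple $\lambda=(\lambda_\psi)$ of linear maps $\lambda_\psi:\psi\to\Qpb^{\,\delta(\psi)}$ defines a map
\[
\Phi_\lambda=\bigoplus_\psi\lambda_\psi\otimes1:\;V\otimes\Qpb\longrightarrow\bigoplus_\psi\Qpb^{\,\delta(\psi)}\otimes M_\psi ,
\]
which depends linearly on $\lambda$. Let $H_p\subset V\otimes\Qpb$ be the span of $\log J(R)$.

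\begin{lemma}\label{lem:span}
\leavevmode
\begin{enumerate}
\item We have $H_p=\bigoplus H_\psi\otimes M_\psi$, where $H_\psi\subset\psi$ has codimension at least $\delta(\psi)$. If $C$ is a $\Q$-subtorus, then $\log C(R_0)$ spans $H_p\cap V_C$.
\item Under \textup{(AI)}, $H_p=\ker\Phi_\lambda$ for some generic $\lambda$.
\item The group $\Aut(\Qpb)$, acting on the second factor of $V\otimes\Qpb$, permutes the subspaces $\ker\Phi_\lambda$ with $\lambda$ generic.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L/\Q$ be a Galois splitting field of $A$, and let $U$ be its group of $S_0$-units tensored with $\Q$. Then $C(R_0)\otimes\Q=(V_C\otimes U)^{G_\Q}$ for every $\Q$-subtorus $C$. By the equivariant $S$-unit theorem, $U\otimes\Qb=\bigoplus\psi^\vee\otimes N_\psi$ with $\dim N_\psi=r(\psi)$.

For $\ell\in\Hom(U,\Qpb)$, let $H(\ell)$ be the span of the image of $(V\otimes U)^{G_\Q}$ under $1\otimes\ell$. We may view $\ell$ as a tuple of maps $\ell_\psi:N_\psi\to\psi$, and Schur's lemma gives
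\[
H(\ell)=\bigoplus\im(\ell_\psi)\otimes M_\psi .
\]
The same formula holds with $V_C$ in place of $V$. Since $H_p=H(\log_p)$, this proves (a).

The rational maps $\ell\mapsto(\im\ell_\psi)$ and $\lambda\mapsto(\ker\lambda_\psi)$ dominate the same product of Grassmannians. As $\Qpb$ has infinite transcendence degree, each maps the generic points of its source onto the generic points of that product. Hence the subspaces $H(\ell)$ with $\ell$ generic are exactly the subspaces $\ker\Phi_\lambda$ with $\lambda$ generic. Now (b) holds because (AI) says that $\log_p$ is generic, and (c) holds because $\ell\mapsto H(\ell)$ is defined over $\Q$.
\end{proof}

\subsection{Two transcendence theorems}

\begin{theorem}[{Ax \cite[Theorem~3]{Ax}}]\label{thm:ax}
Let $D_1,\dots,D_e$ be derivations of a field of characteristic $0$, with common field of constants $k$. Let $y_i$ and $z_i\ne0$, for $1\le i\le n$, satisfy $D_jy_i=D_jz_i/z_i$. If no nontrivial Laurent monomial in the $z_i$ lies in $k$, then $k(y_1,z_1,\dots,y_n,z_n)$ has transcendence degree at least $n+\rank(D_jy_i)$ over $k$.
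\end{theorem}

\begin{theorem}[Waldschmidt--Masser \cite{Wal}; see \cite{Das}]\label{thm:wm}
Let $N$ be an $m\times n$ matrix of $p$-adic logarithms of algebraic $p$-adic units. If $a^{t}Nb\neq0$ for all nonzero $a\in\Q^m$ and $b\in\Q^n$, then $\rank N\ge mn/(m+n)$.
\end{theorem}

\section{Main Definitions}

\begin{definition}\label{def:delta}
For a subtorus $B\subset A_{\Qb}$, set
\[
f(B)=\max_{a\in A(\Qb)}\dim(W\cap aB),\qquad
\delta(B)=\max_\lambda\,\rank\bigl(\Phi_\lambda|_{V_B}\bigr).
\]
We say that $B$ is a \emph{rank obstruction} if $f(B)>\delta(B)$.
\end{definition}

The maximum rank is attained at every generic $\lambda$. So under (AI), $\delta(B)$ is the codimension of $H_p\cap V_B$ in $V_B$. If $C$ is a $\Q$-subtorus and $V_C\otimes\Qb=\bigoplus\psi\otimes M'_\psi$, then
\begin{equation}\label{eq:deltaC}
\delta(C)=\sum_\psi\delta(\psi)\dim M'_\psi .
\end{equation}

We recall the definitions of \cite[Section~3]{Tri}. A bar denotes $p$-adic closure.

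\begin{definition}
A $\Q$-subtorus $C$ gives a \emph{subgroup obstruction} at $p$ if
\[
f(C)>\dim C-\dim\overline{C(R_0)} .
\]
The \emph{BCP tori} are obtained from the full tori $\Res J_Y$ of punctured genus $0$ curves $Y$ over subfields of $K$ by iterating two operations. The first replaces a curve by its base change and a torus by its image under the diagonal embedding. The second takes a morphism $\pi:Y'\to Y$ and replaces a torus $T\subset\Res J_Y$ by $\pi_*^{-1}(T)^\circ$. A \emph{BCP obstruction} is a BCP torus $T\subset A$ with $\dim(W\cap T)>\dim T-\dim\overline{T(R_0)}$.
\end{definition}

By Lemma~\ref{lem:span},
\begin{equation}\label{eq:defect}
\dim C-\dim\overline{C(R_0)}\ge\delta(C),\quad\text{with equality under (AI).}
\end{equation}
So a subgroup obstruction is always a rank obstruction defined over $\Q$, and the converse holds under (AI).

\section{The dimension of the Chabauty set}\label{sec:dim}

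In this section and the next we assume (AI). For $x\in W(\Qpb)$, the condition $\log(y/x)\in H_p$ defines an ideal $I_x$ in the completed local ring of $W$ at $x$. By definition, $e_p(x)$ is the Krull dimension of the quotient.

\begin{lemma}\label{lem:ax}
There are an irreducible subvariety $Y\subset W_{\Qpb}$ through $x$ and a subtorus $B$ with $Y\subset xB$ such that
\begin{enumerate}
\item $\dim Y\ge e_p(x)+\delta(B)$;
\item no proper subspace of $V_B$ defined over $\Q$ contains $H_p\cap V_B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $e=e_p(x)$. Let $\mathcal O$ be the quotient of the completed local ring by a minimal prime of $I_x$, chosen with $\dim\mathcal O=e$. Let $Y$ be the Zariski closure of $\operatorname{Spec}\mathcal O$ in $W$, and let $B$ be the subtorus generated by $x^{-1}Y$.

Let $z_1,\dots,z_n\in\mathcal O$ be a basis of the characters of $B$, evaluated at $y/x$, and let $y_i=\log z_i$. No nontrivial Laurent monomial in the $z_i$ is constant, by the choice of $B$. The $y_i$ generate the maximal ideal of $\mathcal O$. So $\mathcal O$ is finite over $\Qpb[[t_1,\dots,t_e]]$ for suitable linear combinations $t_j$ of the $y_i$. The derivations $\partial/\partial t_j$ extend to the fraction field of $\mathcal O$. Their field of constants is $\Qpb$, and $(\partial y_i/\partial t_j)$ has rank $e$.

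The $z_i$ generate a field of transcendence degree $\dim Y$. The vector $(y_i)$ takes values in $H_p\cap V_B$, which has dimension $n-\delta(B)$. Theorem~\ref{thm:ax} gives $\dim Y+n-\delta(B)\ge n+e$, which is (a). If (b) failed, the $y_i$ would be linearly dependent over $\Z$, and a nontrivial monomial in the $z_i$ would equal $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Lemma~\ref{lem:ax} gives the upper bound for $e_p(x)$. Conversely, $\log(y/x)$ lies in $V_B$ on $W\cap xB$, so there the ideal $I_x$ is generated by $\delta(B)$ elements. Krull's height theorem gives the lower bound.

(a) The formula gives $e_p(x)=0$ for every $x\in\cL_p$. Completion is faithfully flat on the local ring of convergent power series, so the equations of $\cL_p$ generate an ideal of that ring which contains a power of the maximal ideal. Thus $x$ is isolated in $\cL_p$. A compact discrete set is finite.

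(b) Choose $x\in W(\Qb)$ with $\dim_x(W\cap xB)>\delta(B)$. It is integral at almost all $p$, and $e_p(x)>0$.

(c) For $x\in X(R)$ the right side of the formula does not involve $p$. To decide whether it vanishes, run two searches together. The first lists the subtori $B$ and tests whether $\dim_x(W\cap xB)>\delta(B)$. The second treats the entries of $\lambda$ as indeterminates, forms the ideal $I$ generated by the coordinates of $\Phi_\lambda(\log(y/x))$, and tests whether $\mathfrak m_x^n\subset I+\mathfrak m_x^{n+1}$ for $n=1,2,\dots$. Each test is a finite computation. The first search ends exactly when $e_p(x)>0$. By Lemma~\ref{lem:span}(b) and Nakayama's lemma, the second ends exactly when $e_p(x)=0$.
\end{proof}

\section{When subgroup obstructions suffice}\label{sec:rational}

We now compare the torus $B$ of Lemma~\ref{lem:ax} with the smallest $\Q$-subtorus containing it. Part (b) of that lemma will show that $V_B$ is spanned by kernels of the maps $\Phi_\lambda$. Such a space of matrices has a small target.

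\begin{lemma}\label{lem:atkinson}
Let $\Phi_\lambda:E\to E'$ be a linear family of maps between finite-dimensional vector spaces over an infinite field, and let $c$ be its maximal rank. For $D\subset E$ put $N(D)=\sum_\mu\Phi_\mu(D)$.
\begin{enumerate}
\item If $\Phi_\lambda$ has rank $c$, then $N(\ker\Phi_\lambda)\subset\im\Phi_\lambda$.
\item If $E$ is spanned by kernels of maps of rank $c$, then $\dim N(E)\le\binom{c+1}{2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose $\Phi_\lambda v=0$ and $\Phi_\mu v\notin\im\Phi_\lambda$. Choose $v_1,\dots,v_c$ with independent images under $\Phi_\lambda$. For all but finitely many $t$, the images of $v_1,\dots,v_c,v$ under $\Phi_{\lambda+t\mu}$ are independent. This is a contradiction.

(b) Choose maps $\Phi_1,\Phi_2,\dots$ of rank $c$ such that the spaces $D_j=\ker\Phi_1+\dots+\ker\Phi_j$, for $j\geq 1$, increase strictly until they reach $E$. Put $D_0=0$. Then $\dim E/D_j\le c+1-j$ for $j\ge1$. By (a), $N(D_j)/N(D_{j-1})$ lies in the image of $\Phi_j:E\to E'/N(D_{j-1})$, and this map kills $D_j$. Hence $\dim N(E)\le c+(c-1)+\dots+1$.
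\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
Suppose there is a rank obstruction. By Theorem~\ref{thm:formula}, some $x$ has $e_p(x)>0$. Take $Y$ and $B$ as in Lemma~\ref{lem:ax}, put $c=\delta(B)$, and let $C$ be the smallest $\Q$-subtorus containing $B$. Then
\begin{equation}\label{eq:fC}
f(C)\ge\dim Y\ge c+1 .
\end{equation}

Put $K_\lambda=\ker\Phi_\lambda\cap V_B$. By Lemma~\ref{lem:span}(c), the span of the $K_\lambda$ with $\lambda$ generic is stable under $\Aut(\Qpb)$, so it is defined over $\Q$. It contains $H_p\cap V_B$, so it is all of $V_B$. Apply Lemma~\ref{lem:atkinson} with $E=V_B$. Since $V_C=\bigoplus\psi\otimes M'_\psi$ is the Galois module generated by $V_B$, we have $N(V_B)=\bigoplus\Qpb^{\,\delta(\psi)}\otimes M'_\psi$. By \eqref{eq:deltaC},
\begin{equation}\label{eq:binom}
\delta(C)=\dim N(V_B)\le\binom{c+1}{2}\le\binom{f(C)}{2}.
\end{equation}
This contradicts (c).

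In the other two cases we show that $\delta(C)\le c$. Then $C$ gives a subgroup obstruction, by \eqref{eq:defect} and \eqref{eq:fC}.

Suppose $d\le3$. If $Y=W$, then $B=C=A$ and $\delta(C)=c$. Otherwise $c\le1$, and \eqref{eq:binom} gives $\delta(C)\le c$.

Suppose $V$ is multiplicity-free. Then $N(K_\lambda)$ depends only on the set of $\psi$ onto which $K_\lambda$ projects nontrivially. This set is the same for all generic $\lambda$, since $\Aut(\Qpb/\Qb)$ permutes them transitively. So $N(V_B)=N(K_\lambda)$, which has dimension at most $c$ by Lemma~\ref{lem:atkinson}(a).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:generic}]
As a representation of $(S_{g+1})^d$, the space $V$ is a sum of $d$ nonisomorphic absolutely irreducible pieces, which $G_\Q$ permutes transitively. So $V$ is absolutely irreducible, and the only nontrivial $\Q$-subtorus is $A$. By \eqref{eq:ros}, $\delta(A)=dg-\rank J(R)\ge d=f(A)$. Apply Theorem~\ref{thm:rational}(b).
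\end{proof}

\begin{remark}
The proofs of Theorems~\ref{thm:formula} and~\ref{thm:rational} apply to any geometrically irreducible $d$-dimensional subvariety $W$ which contains the identity of a torus $A/\Q$ and generates it. They therefore describe Skolem's method in any dimension.
\end{remark}

\section{Failure without BCP obstructions for $\mathbb A^1\smallsetminus\{t:(t^3+t)^2=1\}$}

We use the notation of Theorem~\ref{thm:cubic}, with base point $\theta\in X(R)$. The idea is to move the three conjugates of $\theta$ as a full fiber of $t\mapsto t^3+t$. Two different norms of $t-\beta$ then remain in $\Q_p$, whereas a base change explains only one of them.

The cubic polynomials defining $K$ and $F$ are irreducible modulo $2$ and have discriminants $-247$ and $-31$. So both fields have a complex place, and the normal closure of $KF$ has group $S_3\times S_3$. Let $\rho_K$ and $\rho_F$ be the standard $2$-dimensional representations of the two factors. The functions $(t\mp\beta)/(\theta\mp\beta)$ identify $A$ with $(\Res_{KF/\Q}\mathbb G_m)^2$. Hence
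\begin{equation}\label{eq:Vcubic}
V\cong\bigl(\mathbf 1\oplus\rho_K\oplus\rho_F\oplus(\rho_K\otimes\rho_F)\bigr)^{2}.
\end{equation}
Complex conjugation is a transposition in both factors, and Frobenius at a prime of $S_0$ is a $3$-cycle in both. With $s=\#S_0$, formula \eqref{eq:r} gives
\[
\begin{array}{c|cccc}
\psi&\mathbf 1&\rho_K&\rho_F&\rho_K\otimes\rho_F\\\hline
r(\psi)&s&1&1&2+2s\\
\delta(\psi)&0&1&1&0
\end{array}
\]
In particular $\rank J(R)=6s+8$ and $\delta(A)=4$. By Chebotarev's theorem, every $s\ge1$ occurs.

\begin{lemma}\label{lem:nobcp}
Every BCP torus $T$ for $X$ satisfies $f(T)\le\delta(T)$.
\end{lemma}

\begin{proof}
For $T=A$ this says $3\le4$, so suppose $T\ne A$. The only proper subfield of $K$ is $\Q$, and the second BCP operation takes full tori to full tori. Composing morphisms, we find a curve $Y$ over $\Q$ with $J_Y\ne1$ and a nonconstant map $\pi:X_K\to Y_K$ such that $T=\pi_*^{-1}(J_Y)^\circ$. Here $J_Y$ is embedded diagonally in $\Res_{K/\Q}(J_Y)_K$. A coset of the diagonal meets $Y^3$ in dimension at most $1$, and $\pi$ is quasi-finite. So $f(T)\le1$, and it remains to show that $\delta(T)\ne0$.

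Let $V_Y$ be the representation attached to $J_Y$. Since $\pi_*$ is surjective, $V_Y$ is a quotient of $V_T$, and
\[
V\cong V_T\oplus(V_Y\otimes\rho_K).
\]
If $\delta(T)=0$, then $V_T$ and $V_Y$ are sums of copies of $\mathbf 1$ and $\rho_K\otimes\rho_F$. A copy of $\rho_K\otimes\rho_F$ in $V_Y$ would put $\det\rho_K\otimes\rho_F$ in $V$, contrary to \eqref{eq:Vcubic}. So $V_Y$ is trivial. But then $\rho_F$ does not occur in $V$, again contrary to \eqref{eq:Vcubic}.
\end{proof}

\begin{lemma}\label{lem:dense}
If $s\ge6$, or if \textup{(AI)} holds, then $H_p$ contains the isotypic components of $V$ of types $\mathbf 1$ and $\rho_K\otimes\rho_F$.
\end{lemma}

\begin{proof}
Under (AI) this is Lemma~\ref{lem:span}(b), so let $s\ge6$. For the trivial representation, use $\log_p2\ne0$. Let $C$ be a $\Q$-subtorus with $V_C\cong\rho_K\otimes\rho_F$. Evaluate a basis of its characters at $14$ independent points of $C(R_0)$ and take logarithms. If a nontrivial character takes a root of unity as its value at a rational point, then so do all its conjugates. These span the rational character group, so the point is torsion. Thus Theorem~\ref{thm:wm} applies, and our $14\times4$ matrix has rank at least $56/18>3$.
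\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cubic}]
There is no BCP obstruction, by Lemma~\ref{lem:nobcp} and \eqref{eq:defect}.

For each small $\tau\in\Z_p$, the implicit function theorem gives $x\in X(R\otimes\Z_p)$ near $\theta$ with $x^3+x=3+\tau$. Being near $\theta$, the element $x$ generates the algebra $K\otimes\Q_p$. So its characteristic polynomial is $t^3+t-3-\tau$, and
\[
N_{KF/K}(x-\beta)=N_{KF/F}(x-\beta)=4+\tau,\qquad
N_{KF/K}(x+\beta)=N_{KF/F}(x+\beta)=2+\tau .
\]
Thus both partial traces of $\log\bigl((x\mp\beta)/(\theta\mp\beta)\bigr)\in K\otimes F\otimes\Q_p$ lie in $\Q_p$. This says that the components of types $\rho_K$ and $\rho_F$ vanish. By Lemma~\ref{lem:dense}, $x\in\cL_p$. Distinct values of $\tau$ give distinct points.
\end{proof}

\section{Failure without subgroup obstructions}

Our goal in this section is Theorem~\ref{thm:hexagon}. We first outline the construction. The curve $X$ will be defined over $\Q$ and stable under $t\mapsto-t$, so that $W_{\Qb}=X^\Omega$ with $\Omega=\Hom(K,\Qb)$. A large factor of $J$ will force the coordinates on any candidate obstruction to move in prescribed disjoint subsets of $\Omega$, which we call blocks. A one-dimensional factor of $J$ then imposes a linear system with one unknown for each block. We design the blocks so that every such system is nonsingular over a matrix algebra, while one of them is singular over a field.

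\subsection{Blocks}

A \emph{position} is an element $P$ of $\Z/13\times\{1,\dots,700\}$, and its \emph{class} $[P]$ is its first coordinate. There are seven \emph{colors}: the elements of $\Z/6$ and a spare color $*$. Let $\Omega_0$ be the set of colorings of the positions which use each color $100$ times in each class. The group $G_0=S_{700}\wr\Z/13$ acts transitively on $\Omega_0$.

Let $\rho=\bigoplus_{a\in\Z/13}\mathrm{std}_a$ be the representation of $G_0$ spanned by vectors $e_P$, subject to the relations that the $e_P$ in each class sum to $0$. For $n\ne0$ in $\Z/13$, let $\rho_n=\bigoplus_a\mathrm{std}_a\otimes\mathrm{std}_{a+n}$. These representations are absolutely irreducible, since each is a sum of $13$ nonisomorphic irreducible representations of $(S_{700})^{13}$ which are permuted transitively.

Put $(n_0,\dots,n_5)=(1,3,-4,1,3,-4)$. A \emph{block} is a triple $b=(k,P,Q)$ with $k\in\Z/6$ and $[P]-[Q]=n_k$. We identify it with the set
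\[
\{\omega\in\Omega_0:\omega(P)=k,\ \omega(Q)=k+1\}.
\]
Let $\cB$ be the set of blocks. Two blocks are disjoint exactly when they give different colors to a common position. Three blocks which meet pairwise have a common element. Since $\pm1,\pm3,\pm4$ are distinct modulo $13$, the unordered pair $\{P,Q\}$ determines both its ordering and $k$ modulo $3$.

Let $x_0,\dots,x_5$ be the standard basis of $\Q^6$, indexed by $\Z/6$, and put
\[
v_b=e_P\otimes x_k+e_Q\otimes x_{k+1}\in\rho\otimes\Q^6 .
\]
A \emph{hexagon} is a family $b_k=(k,P_k,P_{k-1})$, for $k\in\Z/6$, where $P_k$ depends only on $k$ modulo $3$. Hexagons exist because $1+3-4=0$. The blocks of a hexagon are pairwise disjoint: any two share a position, and the four blocks through $P_k$ give it the colors $k$, $k+2$, $k+3$ and $k+5$.

\begin{lemma}\label{lem:blocks}
\leavevmode
\begin{enumerate}
\item For a hexagon and any linear form $\lambda$ on $\rho$, with values in any field of characteristic $0$, the six vectors $(\lambda\otimes1)(v_{b_k})$ are linearly dependent.
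\item A family $\cF$ of pairwise disjoint blocks has at most six members. For every subspace $M'\subset\Qb^6$,
\[
\dim\Bigl\{\xi\in\Qb^{\cF}:\sum_{b\in\cF}\xi_bv_b\in\rho\otimes M'\Bigr\}\le\dim M' .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The determinant is $\prod_k\lambda(e_{P_k})-\prod_k\lambda(e_{P_{k-1}})=0$.

(b) For the inequality it suffices to find an $h\ge1$ and a linear map $\Lambda$ from $\rho$ to $h\times h$ matrices such that
\begin{equation}\label{eq:blowup}
(\Qb^h)^{\cF}\to\Qb^h\otimes\Qb^6,\qquad
(\xi_b)\mapsto\sum_{b=(k,P,Q)}\bigl(\Lambda(e_P)\xi_b\otimes x_k+\Lambda(e_Q)\xi_b\otimes x_{k+1}\bigr)
\end{equation}
is injective. Indeed, if $D$ is the subspace in the statement, then \eqref{eq:blowup} sends $\Qb^h\otimes D$ into $\Qb^h\otimes M'$. Any $699$ of the $e_P$ are independent, so below we may prescribe $\Lambda$ freely on the positions that occur. The pairs $\{P,Q\}$ of $\cF$ meet pairwise. So either they have a common position, or they are the three sides of a triangle.

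Suppose they have a common position $P$. Two blocks with different pairs must give $P$ different colors. So must two blocks with the same pair, since their indices are $k$ and $k+3$. Thus $\#\cF\le6$. Take $h=1$, $\Lambda(e_P)=1$, and $\Lambda=0$ at the other positions that occur.

Suppose they form a triangle. The only triples from $\{\pm1,\pm3,\pm4\}$ with sum $0$ modulo $13$ are the permutations of $\pm(1,3,-4)$. So the arrows $Q\to P$ orient the triangle cyclically, and each residue of $k$ modulo $3$ belongs to one side. In particular the blocks have distinct indices $k$, and $\#\cF\le6$. If some index is missing, take $h=1$ and $\Lambda=1$ at the three vertices; any five of the vectors $x_k+x_{k+1}$ are independent.

If all indices occur, then the blocks with indices $k$ and $k+1$ share exactly one position. It cannot be the $Q$ of the first and the $P$ of the second, since both would color it $k+1$. So $\cF$ is a hexagon. Take $h=2$, write $\Lambda_k=\Lambda(e_{P_k})$, and set
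\[
\Lambda_0=1,\qquad\Lambda_1=\diag(2,1),\qquad\Lambda_2=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
A vector in the kernel of \eqref{eq:blowup} satisfies $\xi_k=-\Lambda_k^{-1}\Lambda_{k+1}\xi_{k-1}$ for all $k$. Hence
\[
\xi_0=(\Lambda_1\Lambda_2^{-1}\Lambda_1^{-1}\Lambda_2)^2\xi_0=\diag(4,1/4)\,\xi_0 ,
\]
and so $\xi=0$.
\end{proof}

We embed $\rho\otimes\Q^6$ in $\Q^{\Omega_0}$ by sending $e_P\otimes x_k$ to the function $y_{P,k}=1_{\omega(P)=k}-\frac17$. This map is injective. Indeed, if $\sum a_{P,k}y_{P,k}=0$, then exchanging the colors $k$ and $*$ at two positions $P,P'$ of one class shows that $a_{P,k}=a_{P',k}$. The indicator function of a block is
\begin{equation}\label{eq:indicator}
1_b=\tfrac1{49}+\tfrac17v_b+y_{P,k}\,y_{Q,k+1},
\end{equation}
and the three terms have types $\mathbf 1$, $\rho$ and $\rho_{n_k}$.

\subsection{Signs}

Next we make the blocks recognizable by linear conditions. Let $E=\{\pm1\}^{\cB}$ and $G=E\rtimes G_0$. Let $\Omega$ be the set of pairs $(\omega,s)$, where $\omega\in\Omega_0$ and $s$ assigns a sign $s_b$ to each block containing $\omega$. Then $G$ acts transitively on $\Omega$. Put $d=\#\Omega$, and regard $\Q^{\Omega_0}$ as a subspace of $\Q^\Omega$.

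Define $u_b(\omega,s)$ to be $s_b$ if $\omega\in b$, and $0$ otherwise. Let $M\subset\Q^\Omega$ be the span of the $u_b$. Write $G_b$ for the stabilizer of $b$ in $G_0$, and $\chi_b$ for the $b$th coordinate character of $E$. Then $M=\bigoplus_kM_k$, where $M_k=\Ind_{E\rtimes G_b}^G\chi_b$ for any block $b$ of index $k$. The $M_k$ are absolutely irreducible. The $\chi_b$-eigenfunctions in $\Q^\Omega$ are the products of $u_b$ with functions of $\omega$, and $G_b$ is transitive on $b$. So each $M_k$ occurs exactly once in $\Q^\Omega$.

\begin{lemma}\label{lem:rigid}
If $u\in M$ takes values in $\{0,\pm1\}$, then $u=\sum_{b\in\cF}\pm u_b$ for a family $\cF$ of pairwise disjoint blocks.
\end{lemma}

\begin{proof}
Write $u=\sum_{b\in\cF}a_bu_b$ with all $a_b\ne0$. A sum of $n$ nonzero terms with free signs takes at least $n+1$ values. So no three blocks of $\cF$ have a common element, and hence no three meet pairwise. No seven are pairwise disjoint, by Lemma~\ref{lem:blocks}. Ramsey's theorem gives $\#\cF<\binom82=28$.

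Given $b\in\cF$, we can therefore choose $\omega\in b$ which gives the color $*$ to every other position occurring in $\cF$. Then $b$ is the only block of $\cF$ containing $\omega$, so $a_b=\pm1$. Finally, if two blocks of $\cF$ met, then $u$ would take the value $2$.
\end{proof}

\begin{lemma}\label{lem:weights}
There are arbitrarily large integers $m$ for which some finite list of pairs $(\sigma_i,\eta_i)\in G\times\{\pm1\}$ has the following property. For an irreducible representation $\mu$ of $G$, the number
\[
w(\mu)=\frac1{\dim\mu}\sum_i\dim\ker\bigl(\mu(\sigma_i)-\eta_i\bigr)
\]
equals $m$ if $\mu$ is one of the $M_k$, and is at most $m-d$ otherwise.
\end{lemma}

\begin{proof}
It suffices to make $w$ attain its maximum exactly at the $M_k$, since we may then repeat the whole list a suitable number of times.

For $s\in E$ put $n(s)=\sum_bs_b$. Our first list contains $(s,\operatorname{sgn}n(s))$ with multiplicity $|n(s)|$. For a character $\chi$ of $E$, the number of pairs $(s,\eta)$ in this list with $\chi(s)=\eta$ is
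\[
\tfrac12\sum_s|n(s)|+\tfrac12\sum_sn(s)\chi(s).
\]
The second sum is $\#E$ if $\chi$ is some $\chi_b$, and $0$ otherwise. So for this list $w$ takes two values. By Clifford theory, the larger is taken exactly at the representations $\mu=\Ind_{E\rtimes G_b}^G(\chi_b\otimes\nu)$, where $\nu$ is an irreducible representation of $G_b$.

Our second list consists of the pairs $(\sigma,1)$ with $\sigma\in G_0$. For $\mu$ as above, $\mu|_{G_0}=\Ind_{G_b}^{G_0}\nu$. So $\dim\mu^\sigma/\dim\nu$ is at most the number of cycles of $\sigma$ on $G_0/G_b$. Equality holds if $\nu$ is trivial, and fails if $\sigma\in G_b$ and $\nu(\sigma)\ne1$. The value of $w$ for trivial $\nu$ does not depend on $b$, because the affine maps of $\Z/13$ induce automorphisms of $G_0$ which, with the inner ones, permute the groups $G_b$ transitively.

Now take the second list once and the first list sufficiently many times.
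\end{proof}

\subsection{The field and the curve}

Fix a basis of $M^\perp\subset\Q^\Omega$ consisting of integer vectors. Apply Lemma~\ref{lem:weights} with $m$ larger than the $\ell^1$-norm of each of them.

There is a Galois extension of $\Q$ with group $G_0$ in which complex conjugation is a transposition of positions. To see this, take a polynomial of degree $700$ over a cyclic field of degree $13$ whose conjugates have, between them, exactly one pair of nonreal roots. Hilbert's irreducibility theorem with weak approximation \cite{Eke} lets us choose it with Galois group $G_0$ over $\Q$. Split embedding problems with abelian kernel are properly solvable over $\Q$ \cite[Proposition~16.4.5]{FJ}, so this field lies in a Galois extension $L/\Q$ with group $G$. Let $K\subset L$ be a subfield with $\Hom(K,\Qb)\cong\Omega$.

Let $S_0$ consist of the following distinct odd primes, all unramified in $L$:
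\begin{itemize}
\item for each $i$, a prime $\ell_i$ with Frobenius $\sigma_i$;
\item two primes $q_1,q_2$ which split completely in $L$;
\item $699$ \emph{cycle primes}, whose Frobenius acts as a $700$-cycle on each class of positions.
\end{itemize}

Choose positive integers $a_1,a_2$ whose quadratic characters $\kappa_1,\kappa_2$ behave as follows. At the $\ell_i$ and at $q_1$, the character $\kappa_1$ is ramified and $\kappa_2$ is trivial. At $q_2$ their roles are exchanged. At the cycle primes both are trivial. Put $\varepsilon=\kappa_1\kappa_2$.

Choose a monic $h\in\Z[y]$ of degree $2m$ such that
\begin{itemize}
\item $h$ has no real root, and $h(t^2)$ has Galois group $\{\pm1\}\wr S_{2m}$ over $L$;
\item $h$ splits over $\Q_\ell$ for each $\ell\in S_0$, and its roots there have odd valuation, with one exception at each $\ell_i$;
\item the exceptional root at $\ell_i$ has even valuation, and is a square exactly when $\eta_i=1$.
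\end{itemize}
Such an $h$ exists by \cite{Eke}; multiplying the roots by a square clears denominators. Define
\[
X=\PP^1_R\smallsetminus\bigl(\{\pm\sqrt{a_1}\pm\sqrt{a_2}\}\cup\{t:h(t^2)=0\}\bigr),
\]
with base point $x=\infty\in X(R)$.

Let $\pi$ and $\tau$ be the even and odd parts, under $t\mapsto-t$, of the permutation representation on the roots of $h(t^2)$. Then
\[
V=(\kappa_1\oplus\kappa_2\oplus\pi\oplus\tau\oplus\varepsilon)\otimes\Q^\Omega .
\]
The quotient of $J$ belonging to $\tau$ has coordinates $(t-\alpha)/(t+\alpha)$, where $h(\alpha^2)=0$. The quotient belonging to $\varepsilon$ has the even coordinate
\[
\phi(t)=\frac{t^2-(\sqrt{a_1}+\sqrt{a_2})^2}{t^2-(\sqrt{a_1}-\sqrt{a_2})^2}.
\]

\begin{lemma}\label{lem:defects}
\leavevmode
\begin{enumerate}
\item Every constituent of $(\kappa_1\oplus\kappa_2\oplus\pi)\otimes\Q^\Omega$ has $\delta=0$.
\item If $\mu$ is an irreducible representation of $G$, then $\tau\otimes\mu$ is irreducible. It has $\delta=0$ if $\mu$ is one of the $M_k$, and $\delta\ge d$ otherwise.
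\item $\delta(\varepsilon)=\delta(\varepsilon\otimes\rho_n)=0$, and $\delta(\varepsilon\otimes\rho)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use \eqref{eq:r}. In (a), each constituent is trivial on $G_{q_1}$ or on $G_{q_2}$.

(b) The representation $\tau$ is absolutely irreducible, and its field is linearly disjoint from $L$. So $\tau\otimes\mu$ is irreducible, of dimension $2m\dim\mu$. Complex conjugation acts freely on the roots of $h$, so the infinite place contributes $m\dim\mu$ to $r$. At a prime of $S_0$, the representation $\tau$ is a sum of ramified characters, apart from one unramified character at $\ell_i$ with Frobenius value $\eta_i$. Hence $r(\tau\otimes\mu)=(m+w(\mu))\dim\mu$, and Lemma~\ref{lem:weights} applies.

(c) The character $\varepsilon$ is even and nontrivial, so $r(\varepsilon)\ge1$. Each cycle prime contributes $13\cdot699$ to $r(\varepsilon\otimes\rho_n)$, and $\dim\rho_n=13\cdot699^2$. No prime of $S_0$ contributes to $r(\varepsilon\otimes\rho)$, since Frobenius at a cycle prime fixes no nonzero vector of $\rho$, and $\varepsilon$ is ramified at the other primes. Complex conjugation acts on $\varepsilon\otimes\rho$ as a reflection. So $r(\varepsilon\otimes\rho)=\dim\rho-1$.
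\end{proof}

\begin{lemma}\label{lem:nosubgroup}
Every $\Q$-subtorus $C\subset A$ satisfies $f(C)\le\delta(C)$.
\end{lemma}

\begin{proof}
We may assume that $\delta(C)<d$. Let $Y\subset X^\Omega$ be an irreducible subvariety lying in a coset of $C$, and write $(t_\sigma)_{\sigma\in\Omega}$ for its coordinates.

By Lemma~\ref{lem:defects}(b), the image of $V_C$ in $\tau\otimes\Q^\Omega$ lies in $\tau\otimes M$. Let $(c_\sigma)$ be one of our basis vectors of $M^\perp$, and for $y\in Y$ put
\[
R_y(z)=\prod_{\sigma\in\Omega}\left(\frac{t_\sigma(y)-z}{t_\sigma(y)+z}\right)^{c_\sigma},
\]
where a factor with $t_\sigma(y)=\infty$ is $1$. For each of the $4m$ roots $\alpha$ of $h(t^2)$, the function $y\mapsto R_y(\alpha)$ is the restriction of a character of $A$ which is trivial on $C$. So it is constant on $Y$. The rational function $R_y/R_{y'}$ has degree less than $2m$, so it is identically $1$. Therefore the divisor
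\begin{equation}\label{eq:divisor}
\sum_\sigma c_\sigma\bigl([t_\sigma(y)]-[-t_\sigma(y)]\bigr)
\end{equation}
does not depend on $y$.

Let $z_1,\dots,z_e$ represent, up to sign, the nonconstant functions among the $t_\sigma$. Define $u_i\in\{0,\pm1\}^\Omega$ by setting $u_i(\sigma)=\pm1$ if $t_\sigma=\pm z_i$, and $u_i(\sigma)=0$ otherwise. For general $y$, the coefficient of $[z_i(y)]$ in \eqref{eq:divisor} is $\sum c_\sigma u_i(\sigma)$. It vanishes, because $z_i(y)$ moves while the divisor does not. So $u_i\in M$. By Lemma~\ref{lem:rigid}, the support of $u_i$ is the preimage in $\Omega$ of the union of a nonempty family $\cF_i$ of disjoint blocks. The supports of the $u_i$ are disjoint, so $\cF=\bigsqcup\cF_i$ is again a family of disjoint blocks.

The image of $V_C$ under an equivariant projection $V\to\varepsilon\otimes\Q^\Omega\to\varepsilon\otimes\rho\otimes\Q^6$ has the form $\varepsilon\otimes\rho\otimes M'$. By Lemma~\ref{lem:defects}(c), $\dim M'\le\delta(C)$. Take a general point $y\in Y$. To a tangent vector at $y$ attach the vector $\xi\in\Qb^{\cF}$ whose entry $\xi_b$, for $b\in\cF_i$, is the derivative of $\log\phi(z_i)$ along it. This map is injective, since the $z_i$ embed $Y$ and $\phi$ is nonconstant.

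As $\phi$ is even, the image of the tangent vector in $\varepsilon\otimes\Qb^\Omega$ is $\sum\xi_b1_b$. The tangent space lies in $V_C$, so \eqref{eq:indicator} gives $\sum\xi_bv_b\in\rho\otimes M'$. By Lemma~\ref{lem:blocks}(b),
\[
\dim Y\le\dim M'\le\delta(C).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hexagon}]
There is no subgroup obstruction at any $p$, by Lemma~\ref{lem:nosubgroup} and \eqref{eq:defect}.

Now assume (AI), and fix a hexagon $b_0,\dots,b_5$. Embed $X^6$ in $X^\Omega$ by sending $(z_k)$ to the point with $t_\sigma=u_{b_k}(\sigma)z_k$ on the support of $u_{b_k}$, and $t_\sigma=\infty$ elsewhere. The image contains the base point $x$.

Consider the logarithm of such a point. Its component in $\tau\otimes\Q^\Omega$ lies in $\tau\otimes M$, because $\log\bigl((t-\alpha)/(t+\alpha)\bigr)$ is odd in $t$ and vanishes at $\infty$. Its component in $\varepsilon\otimes\Q^\Omega$ is $\sum_k\log\phi(z_k)\,1_{b_k}$. Let $\lambda$ be a linear form defining the hyperplane $H_{\varepsilon\otimes\rho}$. By Lemmas~\ref{lem:span} and~\ref{lem:defects} and by \eqref{eq:indicator}, the logarithm lies in $H_p$ if and only if
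\begin{equation}\label{eq:system}
\sum_{k}\log\phi(z_k)\,(\lambda\otimes1)(v_{b_k})=0 .
\end{equation}
By Lemma~\ref{lem:blocks}(a), this amounts to at most five equations in six unknowns. Hence $e_p(x)\ge1$, which proves (a).

For (b), let $p$ be a large prime which splits completely in $L(\sqrt{a_1},\sqrt{a_2})$. Then $W(\Z_p)=X(\Z_p)^\Omega$, where we use the model of $X$ over $R_0$. The hyperplane $H_{\varepsilon\otimes\rho}$ is spanned by logarithms of rational points of a torus which splits over $\Q_p$. So we may take $\lambda$ over $\Q_p$, and there is a nonzero $\xi\in\Z_p^6$ with $\sum\xi_k(\lambda\otimes1)(v_{b_k})=0$.

Since $p$ is large, $X(\Z_p)$ has a residue disc on which $\phi$ and its derivative are units. The function $\log\phi$ maps this disc bijectively onto $p\Z_p$. For every $a\in p\Z_p$ we can thus solve $\log\phi(z_k)=a\xi_k$ for all $k$. Each solution satisfies \eqref{eq:system}, so $\cL_p$ is infinite.
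\end{proof}

\end{document}
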